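\documentclass[journal,letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{construction}{Construction}
\newtheorem{remark}{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Out}{\mathsf{O}}

\begin{document}
\title{The Capacity of Torn Paper, Shuffling, and Shotgun Sequencing Channels with Memoryless Noise}
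\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A codeword of length $n$ is observed through unordered noisy reads of its substrings. Reads may be lost, repeated, or overlapping, and the memoryless noise may include insertions and deletions. We determine the optimal rate for every distribution of read positions with bounded mean coverage. It is governed by a minimum over partitions of the reads, in which each part contributes its mutual information with the codeword in excess of $\log n$. For the noisy torn paper channel, this extends the theorem of Liu and Raviv to general noise and to lost and repeated fragments, and adds a strong converse. For the noisy shuffling channel with multiple reads per strand, it gives a single-letter capacity for every discrete memoryless channel and every logarithmic strand length. At high noise this capacity is smaller than the formula conjectured by Levick, Heckel, and Shomorony. We also determine the capacity of the noisy shotgun sequencing channel.
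\end{abstract}

\section{Introduction}
\label{sec:intro}
Suppose that several copies of a written message are torn up and that the scraps are collected in a box. Some scraps are missing, some show the same stretch of text, and all are smudged. A reader who wants to use two scraps to correct each other must first find out that they belong together, and the smudges make this harder. The same difficulty arises in DNA storage, where molecules break and are then sequenced a random number of times, with errors and in no particular order.

The torn paper channel (TPC) of Shomorony and Vahid~\cite{SV} models one copy without noise. Capacity achieving codes for it appear in~\cite{LRcodes,XW}, and codes for noisy fragments in~\cite{Walter}. Ravi, Vahid, and Shomorony~\cite{RVS} found the capacity when fragments may be lost, and conjectured its value when they pass through a binary symmetric channel (BSC). Liu and Raviv~\cite{LR} recently proved this conjecture. They also settled the noisy shuffling channel (NSC) of Shomorony and Heckel~\cite{SH}, in which the fragments are strands of equal length. Their results give a weak converse for the BSC with exactly one read per fragment. They ask about other memoryless channels, insertions and deletions, lost fragments, and multiple reads.

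Multiple reads have been studied mainly for the NSC. Let $\mu_d$ be the fraction of strands that are read $d$ times, let $\kappa_d$ be the capacity of $d$ independent looks at one symbol, and let $\alpha$ be the ratio of $\log n$ to the strand length. For symmetric channels with low noise, Lenz, Siegel, Wachter-Zeh, and Yaakobi~\cite{Lenz} and Weinberger and Merhav~\cite{WM} showed that the capacity is
\begin{equation}
C^\circ=\sum_{d\ge1}\mu_d(\kappa_d-\alpha).
\label{eq:old}
\end{equation}
Levick, Heckel, and Shomorony~\cite{LHS} conjectured that~\eqref{eq:old} is the capacity in general, and~\cite{WM} states it as a lower bound with no restriction on the noise. A model with an additional synthesis stage is treated in~\cite{Goyal}, again for low noise.

Overlapping reads occur in the shotgun sequencing channel, whose noiseless capacity was found in~\cite{shotgun}. For reads with erasures there is an achievable rate~\cite{NKP} and a converse~\cite{ANK}, which do not match in general.

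In this paper, we prove one coding theorem that covers all of these channels. For a set $B$ of reads, let $I(\bX;\bY_B)$ be the information that they would carry if their positions were known. We show that the number of bits conveyed by the unordered reads is, up to $o(n)$,
\begin{equation}
\min_{\pi}\sum_{B\in\pi}\bigl(I(\bX;\bY_B)-\log n\bigr)^+,
\label{eq:intro}
\end{equation}
where $\pi$ ranges over the partitions of the reads and the input distribution is optimized. The theorem answers the four questions of~\cite{LR}. For the NSC it replaces the term $\kappa_d-\alpha$ in~\eqref{eq:old} by $\min\{\kappa_d-\alpha,\,d(\kappa_1-\alpha)\}^+$. Hence, at high noise, both the conjecture of~\cite{LHS} and the unrestricted lower bound of~\cite{WM} fail; see Remark~\ref{rem:WM}.

Several ingredients have precedents. The converse in~\cite{shotgun} uses a genie that merges only those reads whose overlap is long, and the partition in~\eqref{eq:intro} generalizes that genie. Minima of this kind are known as Dilworth truncations~\cite{Lovasz} and appear in information-theoretic clustering~\cite{Chan}. Lemma~\ref{lem:pool} builds on two ideas of~\cite{LR}: comparing a random ordering with sampling with replacement, and approximating an output distribution by a short mixture. We pass from insertions and deletions to a discrete memoryless channel by revealing block boundaries, a device that goes back to Dobrushin~\cite{Dob}.

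Section~\ref{sec:model} gives the model and the results. Section~\ref{sec:tpc} derives the general theorem from two propositions on shuffled pools of reads and applies it to the noisy TPC. Section~\ref{sec:nsc} proves the propositions and evaluates the capacity of the NSC. Section~\ref{sec:shotgun} treats shotgun sequencing, and Section~\ref{sec:discussion} lists what remains open.

\section{Model and Main Results}
\label{sec:model}
We first define a general channel and three special cases. We then state the coding theorem and its consequences for each case. Logarithms are to base two, $[n]=\{1,\dots,n\}$, and $a^+=\max\{a,0\}$.

\subsection{The fragment channel and its special cases}
A \emph{memoryless channel} $W$ has a finite input alphabet $\Sigma$, with $\sigma=\log|\Sigma|\ge1$, and a finite output alphabet $\Omega$. It replaces each input symbol $a$, independently, by a string over $\Omega$ drawn from $W(\cdot\mid a)$, and concatenates these strings. Their lengths are at most a constant $\Lambda$ and may be zero, so insertions and deletions are allowed. If all lengths equal one, $W$ is a discrete memoryless channel (DMC). The channel $W$ is fixed throughout.

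For a distribution $P$ on $\Sigma^\ell$, let $I_d(P)$ be the mutual information between a string with law $P$ and $d$ independent outputs of $W$ on that string, with $I_0(P)=0$. The sequence $C_\ell=\max_PI_1(P)$ is subadditive, and we put
\[
\kappa=\lim_{\ell\to\infty}C_\ell/\ell=\inf_\ell C_\ell/\ell.
\]
This is the Shannon capacity of $W$~\cite{Dob}. A DMC is \emph{symmetric} if every input symbol can be mapped to every other by a pair of permutations of $\Sigma$ and $\Omega$ that preserves $W$. Examples are the BSC, erasure channels, and modulo-additive channels. For a symmetric DMC, concavity shows that the uniform distribution on $\Sigma$ maximizes every $I_d$. We write $\kappa_d$ for the maximum, so that $\kappa_1=\kappa$.

\begin{definition}
A \emph{pattern} is a finite list $\br=(r_1,\dots,r_K)$ of nonempty intervals in $[n]$, which may overlap or coincide. Its size is $\|\br\|=\sum_j|r_j|$. The \emph{fragment channel} draws a random pattern $\bR_n$ independently of its input $\bx\in\Sigma^n$. The $j$th \emph{read} $\bY_j$ is the output of $W$ on the restriction of $\bx$ to the $j$th interval, with independent noise for different reads. The decoder receives only the multiset $\cY$ of the reads.
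\end{definition}

Neither the encoder nor the decoder is told the pattern. We make one assumption on its distribution.

\begin{assumption}
\label{ass}
There is a constant $c_0$ such that $\bE\|\bR_n\|\le c_0n$ for all $n$.
\end{assumption}

Let $\varepsilon_n(m)$ be the least average error probability of a length-$n$ code with $m$ messages, and let $m_n(\varepsilon)$ be the largest $m$ with $\varepsilon_n(m)\le\varepsilon$. We call a sequence $\rho_n$ an \emph{optimal rate} if
\[
\tfrac1n\log m_n(\varepsilon)-\rho_n\longrightarrow0\qquad\text{for every }\varepsilon\in(0,1).
\]
In that case the capacity is $C=\liminf_n\rho_n$. Moreover, the strong converse holds: codes whose rate exceeds $\rho_n$ by a positive constant have error probability tending to one.

\begin{definition}
\label{def:cases}
The following are fragment channels.
\begin{enumerate}
\item In the \emph{noisy TPC}, $(N_j,D_j)_{j\ge1}$ are independent copies of a pair of integers $N\ge1$ and $D\ge0$, whose joint law may depend on $n$. We write $\ell_n=\bE N$. The codeword is cut into consecutive fragments of lengths $N_1,N_2,\dots$, the last one being truncated, and the $j$th fragment is read $D_j$ times. A fragment with $D_j=0$ is lost.
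\item In the \emph{NSC}, $n=M\ell_n$ and the codeword consists of $M$ strands of length $\ell_n$. The $j$th strand is read $D_j$ times. Either the $D_j$ are independent with a fixed law $(\mu_d)_{d\ge0}$ of finite mean, or they result from $\lfloor cM\rfloor$ uniform draws with replacement. In the second case $(\mu_d)$ denotes the Poisson law with mean $c$.
\item In the \emph{noisy shotgun sequencing channel}, the pattern consists of $\lfloor cn/\ell_n\rfloor$ independent uniformly chosen intervals of length $\ell_n$ in $[n]$.
\end{enumerate}
In the last two cases, $c>0$ is fixed and $\log n/\ell_n\to\alpha\in(0,\infty)$.
\end{definition}

\subsection{Main capacity results}
Let $\bX$ have law $P$ on $\Sigma^n$, and fix a pattern $\br$ with $K$ intervals. For $B\subseteq[K]$, let $\bY_B$ be the indexed tuple $(\bY_j)_{j\in B}$. Define
\begin{equation}
\Phi(P,\br)=\min_{\pi}\sum_{B\in\pi}\bigl(I(\bX;\bY_B)-\log n\bigr)^+,
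\qquad
\Out_n(s)=\inf_P\Pr\bigl(\Phi(P,\bR_n)\le s\bigr),
\label{eq:Phi}
\end{equation}
where $\pi$ ranges over the partitions of $[K]$. The main theorem says that the outage probability $\Out_n$ determines the error probability.

\begin{theorem}
\label{thm:main}
Let $W$ be a memoryless channel and let Assumption~\ref{ass} hold. For every $\gamma>0$, uniformly in $m\ge1$,
\begin{equation}
\Out_n(\log m-\gamma n)-o(1)\le\varepsilon_n(m)\le\Out_n(\log m+\gamma n)+o(1).
\label{eq:main}
\end{equation}
In particular, $\rho_n$ is an optimal rate if, for every $\gamma>0$,
\begin{equation}
\sup_P\Pr\bigl(\Phi(P,\bR_n)>n(\rho_n+\gamma)\bigr)\to0
\quad\text{and}\quad
\inf_P\Pr\bigl(\Phi(P,\bR_n)\le n(\rho_n-\gamma)\bigr)\to0.
\label{eq:criterion}
\end{equation}
\end{theorem}

For a DMC, replacing $P$ by the product of its marginals cannot decrease any $I(\bX;\bY_B)$, so product distributions suffice. For a symmetric DMC, the uniform distribution maximizes all of these quantities at once.

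\begin{theorem}
\label{thm:tpc}
Consider the noisy TPC with $\bE N^2=o(n\ell_n)$ and $\bE[D\mid N]\le c_0$.
\begin{enumerate}
\item[(a)] If $D\le1$ and $W$ is any memoryless channel, an optimal rate is
\[
\rho_n=\frac{\bE\bigl[D\,(\kappa N-\log n)^+\bigr]}{\ell_n}.
\]
\item[(b)] If $D$ is arbitrary and $W$ is a symmetric DMC, an optimal rate is
\[
\rho_n=\frac{\bE\bigl[\min\{\kappa_DN-\log n,\ D(\kappa N-\log n)\}^+\bigr]}{\ell_n}.
\]
\end{enumerate}
\end{theorem}

The setting of~\cite{LR} is the case in which $W$ is a BSC, $D=1$, $\ell_n=\Theta(\log n)$, and $\bE N^2=\Theta(\log^2n)$. Their bound on mutual information also follows. Feinstein's lemma (see~\cite{VH}) gives codes with error at most $\Pr(\imath\le\log m+s)+2^{-s}$, where $\imath$ is the information density of any input law. The strong converse therefore forces $\Pr(\imath>n(\rho_n+\gamma))\to0$ uniformly over input laws. Since also $\Pr(\imath>\sigma n+s)\le2^{-s}$, we get $\sup_PI(\bX;\cY)\le n\rho_n+o(n)$.

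\begin{corollary}
\label{cor:geo}
Let $N$ be geometric with $\log n/\ell_n\to\alpha\in(0,\infty)$, let $D$ be independent of $N$ with a fixed law $(\mu_d)$ of finite mean, and let $\kappa>0$. In case (a) the capacity is $\mu_1\kappa e^{-\alpha/\kappa}$. In case (b) it is
\[
C=\sum_{d\ge1}\mu_d\Bigl[d\kappa\,e^{-\alpha/\kappa}-(d\kappa-\kappa_d)\,e^{-\alpha(d-1)/(d\kappa-\kappa_d)}\Bigr],
\]
where the second term in the brackets is zero if $d\kappa=\kappa_d$.
\end{corollary}

For the NSC, multiple reads require no symmetry. Put
\[
G_\ell=\max_{P\text{ on }\Sigma^\ell}\ \sum_{d\ge1}\mu_d\min\Bigl\{\frac{I_d(P)}{\ell}-\alpha,\ d\Bigl(\frac{I_1(P)}{\ell}-\alpha\Bigr)\Bigr\}^+.
\]

\begin{theorem}
\label{thm:nsc}
For every memoryless channel, the NSC has capacity $\lim_\ell G_\ell$ and satisfies the strong converse. For every DMC, this capacity is
\begin{equation}
C=\max_{P\text{ on }\Sigma}\ \sum_{d\ge1}\mu_d\min\bigl\{I_d(P)-\alpha,\ d\,(I_1(P)-\alpha)\bigr\}^+.
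\label{eq:nsc}
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:threshold}
Consider the NSC with a symmetric DMC, $\mu_2>0$, and $C^\circ>0$. Then $C=C^\circ$ if $\alpha\le2\kappa-\kappa_2$, and $C<C^\circ$ otherwise. If $\alpha\ge\kappa$, then $C=0$.
\end{corollary}

The threshold $2\kappa-\kappa_2$ is the mutual information between two looks at one uniform symbol. For crossover probability $p$ it equals $1-h_2(2p(1-p))$, where $h_2$ is the binary entropy function. For a binary erasure channel with erasure probability $p$ it equals $(1-p)^2$; there, $C=C^\circ$ was known for $\alpha<(1-p)^2/2$~\cite{LHS}.

\begin{remark}
\label{rem:WM}
Take the BSC with $p=1/8$, let $\alpha=1/2$, and draw strands with replacement. Then $\kappa<0.46$, so $C=0$ for every coverage $c$, whereas $C^\circ\to1/2$ as $c\to\infty$. The lower bound in~\cite{WM} therefore needs a restriction on the parameters. This example can also be checked from~\cite{LR} alone. Reveal the $D_j$, and put the $i$th read of every strand in the $i$th pile. The piles are conditionally independent given the codeword, and each carries $o(n)$ bits by~\cite[Proposition~1]{LR}. The piles after the $k$th together carry at most $n\Pr(D_1>k)$ bits.
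\end{remark}

For shotgun sequencing with a symmetric DMC, take a Poisson process of intensity $c$ on $[-1,T]$. For a set $B$ of its points, let $d_B(y)$ be the number of $s\in B$ with $y\in[s,s+1]$. Define
\[
F(T)=\bE\min_\pi\sum_{B\in\pi}\Bigl(\int_0^T\kappa_{d_B(y)}\,dy-\alpha\Bigr)^+,
\]
where $\pi$ ranges over the partitions of the points.

\begin{theorem}
\label{thm:shotgun}
For every memoryless channel, $\rho_n=\frac1n\max_P\bE\,\Phi(P,\bR_n)$ is an optimal rate of the noisy shotgun sequencing channel. For a symmetric DMC, $\rho_n$ converges to $C=\lim_{T\to\infty}F(T)/T$, and
\begin{equation}
\frac{F(T)}{T}\le C\le\frac{F(T)+c\alpha}{T}\qquad\text{for every }T>0.
\label{eq:shotgun}
\end{equation}
In particular, $C>0$ if and only if $\kappa>\alpha$.
\end{theorem}

\section{Capacity of the noisy torn paper channel}
\label{sec:tpc}
We prove Theorem~\ref{thm:main} by replacing the fragment channel with a more structured one. The codeword is divided into windows of length $O(\log n)$, and each read is labeled by its position within a window. The label is cheap because it does not say which window the read came from. Propositions~\ref{prop:upper} and~\ref{prop:lower} analyze the structured channel, and Lemmas~\ref{lem:describe} and~\ref{lem:compare} transfer the conclusions back.

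From now on $t=\log n$. If $Z_1,\dots,Z_s$ are conditionally independent given $\bX$, then
\begin{equation}
I(\bX;Z_1,\dots,Z_s)\le\sum_iI(\bX;Z_i).
\label{eq:subadd}
\end{equation}
For $a_1,\dots,a_s\ge0$ with $s\ge1$,
\begin{equation}
\sum_i(a_i-t)^+\le\Bigl(\sum_ia_i-t\Bigr)^+\le\sum_i(a_i-t)^++(s-1)t.
\label{eq:plus}
\end{equation}

Fix $c,\eta>0$. Choose $\theta>0$ with $\theta\sigma\le1$ and $\theta\Lambda\log(|\Omega|+1)\le1/2$. Then choose positive integers $T,k,b$, in this order, so that
\begin{equation}
\frac cT\le\eta,\qquad\frac{2c\sigma(1+T/\theta)}{k}\le\eta,\qquad\frac cb\bigl\lceil\log(\Lambda b+1)\bigr\rceil\le\eta.
\label{eq:constants}
\end{equation}
In the proofs of Theorem~\ref{thm:main} and its auxiliary statements, $n$ is large, and all $O(\cdot)$ and $o(\cdot)$ terms depend only on $W$, $c$, and $\eta$.

\begin{construction}
\label{con}
Divide $[n]$ into consecutive \emph{slabs} of length $g=b\lceil\sqrt t\,\rceil$, leaving fewer than $g$ positions over. Divide each slab into \emph{cells} of length $b$. Put $h=\lceil Tt/g\rceil$ and $w=hg$, so that $Tt\le w\le2Tt$. Let $\br$ be a pattern with $\|\br\|\le cn$.
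\begin{enumerate}
\item A read is \emph{short} if its interval has length at most $\theta t$, and \emph{long} otherwise. The \emph{core} of a long read is the union of the slabs contained in its interval. The rest of the interval consists of two \emph{margins}, each shorter than $g$.
\item Given an offset in $[h]$, place a boundary after every slab whose index is congruent to the offset modulo $h$. The boundaries group the slabs into \emph{windows} of length at most $w$ and cut the cores into \emph{pieces}. Use the first offset that minimizes the total number $\nu$ of cuts.
\item A window is \emph{crowded} if it contains more than $k$ pieces, and \emph{ordinary} otherwise. Number the pieces of an ordinary window $u$ from $1$ to $k_u$. The \emph{shape} of $u$ consists of its length and the list of the positions of its pieces relative to its left end. The \emph{layout} consists of the offset, the set of crowded windows, and the shape of each ordinary window.
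\item The \emph{marked output} of a piece is the list of the strings that its cells produce in the corresponding read. Let $Z_{u,i}$ be the marked output of piece $i$ of the ordinary window $u$. The \emph{pool} $(s,i)$ is the multiset of the $Z_{u,i}$ over all ordinary windows $u$ of shape $s$. Let $\cZ$ be the indexed family of all pools, and let $Z^{\rm cr}$ be the ordered list of the marked outputs in crowded windows.
\end{enumerate}
\end{construction}

Averaging over the offset gives $\nu\le cn/w$. There are at most $cn/(\theta t)$ long reads, and hence at most $(1/\theta+1/T)cn/t=O(n/t)$ pieces. If $n_{\rm cr}$ is the total length of the crowded windows, then~\eqref{eq:constants} gives
\begin{equation}
\nu t\le\eta n,\qquad\sigma n_{\rm cr}\le\eta n.
\label{eq:small}
\end{equation}
There are $O(n/t)$ windows and $t^{O(1)}$ shapes, so the number of layouts is $2^{o(n)}$.

Call $P$ \emph{cellwise} if the cells of $\bX\sim P$ are independent. For such $P$, an ordinary window $u$, and $B\subseteq[k_u]$, put $Z_{u,B}=(Z_{u,i})_{i\in B}$ and
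\[
f_u(B)=I(\bX;Z_{u,B}),\qquad
\Psi_u=\min_\pi\sum_{B\in\pi}(f_u(B)-t)^+,\qquad
\Psi(P)=\sum_{u\text{ ordinary}}\Psi_u,
\]
where $\pi$ ranges over the partitions of $[k_u]$. These quantities depend on the pattern only through its layout.

The \emph{profile} of $\bx\in\Sigma^n$ is the cellwise distribution in which each cell follows the empirical distribution of the cells of $\bx$ in the same slab. The leftover symbols are taken independent and uniform. The number of profiles is at most $(g/b+1)^{|\Sigma|^bn/g}=2^{o(n)}$. The next two propositions are proved in Section~\ref{sec:nsc}.

\begin{proposition}
\label{prop:upper}
Fix a layout and a profile $P$, and let $\cM$ be a set of messages whose codewords have profile $P$. If a possibly randomized decoder observes $\cZ$ and lists at most $\lambda$ messages, then
\[
\sum_{a\in\cM}\Pr(a\text{ is listed}\mid a\text{ is sent})\le o(1)\,|\cM|+\lambda\,2^{\Psi(P)+o(n)}.
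\]
\end{proposition}

\begin{proposition}
\label{prop:lower}
Fix a layout and a cellwise distribution $P$. There are sets $\cT(z)\subseteq\Sigma^n$, one for each family $z$ of pools, such that $P(\cT(z))\le2^{-\Psi(P)+o(n)}$ for every $z$, and $\Pr(\bX\in\cT(\cZ))=1-o(1)$ when $\bX\sim P$.
\end{proposition}

The observations $\cY$ and $\cZ$ can be converted into each other with little side information. The proof is a count, given in the Appendix.

\begin{lemma}
\label{lem:describe}
Under Construction~\ref{con}, the following hold.
\begin{enumerate}
\item[(A)] From $\cY$ alone one can form a list of at most $2^{\eta n+o(n)}$ pairs that contains the pair consisting of the true layout and $\cZ$.
\item[(B)] For fixed $\br$, the multiset $\cY$ is a function of $\cZ$, $Z^{\rm cr}$, and a variable $S$ with at most $2^{\eta n+o(n)}$ values.
\end{enumerate}
\end{lemma}

We next compare the two partition minima.

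\begin{lemma}
\label{lem:compare}
Under Construction~\ref{con}, the following hold.
\begin{enumerate}
\item[(A)] If $P$ is arbitrary and $\bar P$ is cellwise with the same cell marginals, then $\Phi(P,\br)\le\Psi(\bar P)+2\eta n+o(n)$.
\item[(B)] If $P$ is cellwise, then $\Psi(P)\le\Phi(P,\br)+\eta n+o(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Let $\bX\sim P$. Partition the pieces of each ordinary window optimally for $\bar P$, and put all pieces of crowded windows in one further part. For a part $A$, let $a_A$ be the mutual information between $\bX$ and the marked outputs of $A$. Cells pass through independent channels, so $a_A\le f_u(A)$ for a part in an ordinary window $u$, where $f_u$ is computed under $\bar P$. For the further part, $a_A\le\sigma n_{\rm cr}$. Thus $\sum_A(a_A-t)^+\le\Psi(\bar P)+\eta n$.

Now merge two parts whenever they contain consecutive pieces of one read. This takes at most $\nu$ merges and yields a partition of the long reads. Suppose that a set $B$ of reads arises from the parts $A_1,\dots,A_s$. Then $\bY_B$ is a function of the marked outputs of these parts and the outputs of the margins. By~\eqref{eq:subadd} and~\eqref{eq:plus},
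\[
\bigl(I(\bX;\bY_B)-t\bigr)^+\le\sum_{i=1}^s(a_{A_i}-t)^++(s-1)t+2g\sigma|B|.
\]
Each short read may be added as a singleton at no cost, since $\sigma\theta t\le t$. Summing over $B$ gives $\Phi(P,\br)\le\Psi(\bar P)+\eta n+\nu t+O(gn/t)$, and~\eqref{eq:small} finishes the proof.

(B) Let $\pi$ attain $\Phi(P,\br)$. For $B\in\pi$, let $B_u$ be the set of pieces in the ordinary window $u$ that come from reads in $B$. The marked outputs of these pieces are determined by $\bY_B$ and the output lengths of the left margins and the cells of the long reads in $B$. These lengths can be written with $\beta_B$ bits, where $\sum_B\beta_B\le\eta n+o(n)$ by~\eqref{eq:constants}. Since the windows are independent,
\[
\sum_uf_u(B_u)=I\bigl(\bX;(Z_{u,B_u})_u\bigr)\le I(\bX;\bY_B)+\beta_B.
\]
The nonempty sets $B_u$, for $B\in\pi$, partition the pieces of $u$. Hence~\eqref{eq:plus} gives
\[
\Psi(P)\le\sum_{B\in\pi}\Bigl(\sum_uf_u(B_u)-t\Bigr)^+\le\Phi(P,\br)+\sum_{B\in\pi}\beta_B.\qedhere
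\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\gamma/5$. By Markov's inequality, $\Pr(\|\bR_n\|>cn)\le c_0/c$. Since $c$ is arbitrary, it suffices to prove both inequalities in~\eqref{eq:main} with an additional error $c_0/c$.

\emph{Converse.} Fix a code with $m$ messages and a pattern $\br$ with $\|\br\|\le cn$. We turn the decoder into a list decoder that observes $\cZ$. For each of the at most $2^{\eta n}$ possible contents of the crowded windows, simulate $Z^{\rm cr}$ with fresh noise. For each value of $S$, form $\cY$ as in Lemma~\ref{lem:describe}(B) and list the decoded message. The list has size at most $2^{2\eta n+o(n)}$.

For the true contents, the simulated $Z^{\rm cr}$ has the same joint law with $\cZ$ as the real one. So the transmitted message is listed with probability at least that of correct decoding. Let $\cM_P$ be the set of messages whose codewords have profile $P$. Proposition~\ref{prop:upper} and Lemma~\ref{lem:compare}(B) give
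\[
\sum_{a\in\cM_P}\Pr(\text{correct}\mid a,\br)\le o(1)\,|\cM_P|+2^{\Phi(P,\br)+3\eta n+o(n)}.
\]
Use this bound when $\Phi(P,\br)\le\log m-\gamma n$ and $\|\br\|\le cn$, and the trivial bound $|\cM_P|$ otherwise. Averaging over the pattern yields
\[
\sum_{a\in\cM_P}\Pr(\text{correct}\mid a)\le|\cM_P|\Bigl(1-\Out_n(\log m-\gamma n)+\frac{c_0}c+o(1)\Bigr)+m\,2^{-2\eta n+o(n)}.
\]
Sum over the $2^{o(n)}$ profiles and divide by $m$. This proves the left inequality in~\eqref{eq:main}.

\emph{Achievability.} Fix $P$, let $\bar P$ be as in Lemma~\ref{lem:compare}(A), and draw $m$ codewords independently from $\bar P$. The decoder forms the list in Lemma~\ref{lem:describe}(A) and keeps the pairs whose layout satisfies $\Psi(\bar P)\ge\log m+2\eta n$. It accepts a message if, for one of these pairs, the codeword lies in the set $\cT(z)$ of Proposition~\ref{prop:lower}. It outputs the accepted message if there is exactly one.

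If $\|\bR_n\|\le cn$ and $\Phi(P,\bR_n)>\log m+\gamma n$, the true pair is kept, by Lemma~\ref{lem:compare}(A). The transmitted message is then accepted with probability $1-o(1)$. The other codewords are independent of $\cY$, so one of them is accepted with probability at most
\[
m\cdot2^{\eta n+o(n)}\cdot2^{-\log m-2\eta n+o(n)}=o(1).
\]
Some code therefore has error at most $\Pr(\Phi(P,\bR_n)\le\log m+\gamma n)+c_0/c+o(1)$. Taking the infimum over $P$ proves the right inequality.

Finally, under~\eqref{eq:criterion}, the bounds~\eqref{eq:main} show that $\varepsilon_n(m)\to1$ when $\log m\ge n(\rho_n+2\gamma)$ and that $\varepsilon_n(m)\to0$ when $\log m\le n(\rho_n-2\gamma)$.
\end{proof}

To apply the theorem to the noisy TPC, we evaluate $\Phi$ for disjoint fragments.

\begin{lemma}
\label{lem:disjoint}
Let $\br$ consist of disjoint intervals, the $j$th repeated $d_j\ge0$ times, and let $P_j$ be the marginal of $P$ on the $j$th interval. Then
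\[
\Phi(P,\br)\le\sum_j\min\bigl\{I_{d_j}(P_j)-t,\ d_j(I_1(P_j)-t)\bigr\}^+,
\]
with equality if the intervals are independent under $P$.
\end{lemma}

\begin{proof}
For the inequality, put the reads of each interval either in one part or in singletons, whichever is cheaper.

If the intervals are independent, the information in a part is a sum over intervals. By~\eqref{eq:plus}, we may then assume that every part involves one interval. It remains to consider one interval that is read $d\ge2$ times and has $I_1>t$. The increment
\[
I_{s+1}-I_s=H(\bY_{s+1}\mid\bY_1,\dots,\bY_s)-H(\bY_1\mid\bX)
\]
is nonincreasing in $s$. Hence, for $1\le s\le d$,
\[
I_s-t\ge\frac{d-s}{d-1}(I_1-t)+\frac{s-1}{d-1}(I_d-t).
\]
A partition into $r$ parts therefore costs at least $\frac{r-1}{d-1}\,d(I_1-t)+\frac{d-r}{d-1}(I_d-t)$. This is a convex combination of the two terms in the minimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tpc}]
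Let $L_j$ be the actual length of the $j$th fragment. Conditioning on all lengths gives $\bE\|\bR_n\|\le c_0n$, so Assumption~\ref{ass} holds. In either case, write $\rho_n=\bE\,\phi(N,D)/\ell_n$, where $\phi$ is the function inside the expectation in the statement. Lemma~\ref{lem:renewal} in the Appendix shows that
\begin{equation}
\frac1n\sum_j\phi(L_j,D_j)-\rho_n\longrightarrow0\quad\text{in probability}.
\label{eq:lln}
\end{equation}
In case (b), Lemma~\ref{lem:disjoint} gives $\Phi(P,\bR_n)\le\sum_j\phi(L_j,D_j)$, with equality for the uniform distribution. This proves~\eqref{eq:criterion}.

In case (a), fix $\epsilon>0$. A fragment shorter than $t/\sigma$ carries at most $t$ bits and has $\phi=0$. For longer fragments, $C_{L_j}\le(\kappa+\epsilon)L_j$ when $n$ is large. The partition into singletons thus gives $\Phi(P,\bR_n)\le\sum_j\phi(L_j,D_j)+\epsilon n$ for all $P$. This suffices if $\kappa=0$, so assume $\epsilon<\kappa$.

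Choose a block length $\ell$ with $\log(\Lambda\ell+1)/\ell\le\epsilon/2$. Let $P$ consist of independent blocks whose law attains $C_\ell\ge\kappa\ell$. For a set $B$ of reads, apply Lemma~\ref{lem:blocks} in the Appendix to those of its fragments that have length at least $t/\sigma$. For large $n$, it gives
\[
I(\bX;\bY_B)\ge(\kappa-\epsilon)\sum_{j\in B:\,L_j\ge t/\sigma}L_j.
\]
By~\eqref{eq:plus}, $\Phi(P,\bR_n)\ge\sum_j\phi(L_j,D_j)-\epsilon n$. Together with~\eqref{eq:lln}, this proves~\eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geo}]
The variable $N/t$ has bounded second moment and converges in distribution to an exponential variable $E$ with mean $1/\alpha$. For $a>0$ and $a'\ge0$, we have $\alpha\,\bE(aE-a')^+=ae^{-\alpha a'/a}$. This settles case (a). Case (b) follows by dominated convergence from the identity
\[
\min\{s\kappa_d-1,\ d(s\kappa-1)\}^+=d(s\kappa-1)^+-\bigl(s(d\kappa-\kappa_d)-(d-1)\bigr)^+,
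\]
which holds for $s\ge0$ and $d\ge1$ because $\kappa_d\ge\kappa$.
\end{proof}

\section{Capacity of the noisy shuffling channel}
\label{sec:nsc}
In this section, we prove the two propositions and then Theorem~\ref{thm:nsc}. We begin with a bound for a single shuffled pool. The logarithm of its left side is the maximal leakage of~\cite{IWK}. Bounding this quantity, instead of mutual information, is what yields the strong converse.

\begin{lemma}
\label{lem:pool}
Let $V$ be a channel with finite input alphabet $\cA$ and finite output alphabet. Suppose that $V(z\mid a)\le\Gamma Q(z)$ for all $a,z$, where $Q$ is a probability distribution. For $\ba\in\cA^M$, let $\mathcal U$ be the multiset of the $M$ independent outputs of $V$ on $a_1,\dots,a_M$. Then, for every integer $J\ge1$,
\[
\sum_{U}\max_{\ba\in\cA^M}\Pr(\mathcal U=U\mid\ba)\le e^M|\cA|^J\Bigl(1+\frac\Gamma J\Bigr)^M.
\]
\end{lemma}

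\begin{proof}
Arrange the outputs in uniformly random order, and let $p_\ba$ be the law of the resulting tuple. The left side equals $\sum_{z_1,\dots,z_M}\max_\ba p_\ba(z_1,\dots,z_M)$. Put $\widetilde V(z)=\frac1M\sum_jV(z\mid a_j)$. Extending the sum over permutations to all maps from $[M]$ to itself gives
\begin{equation}
p_\ba(z_1,\dots,z_M)\le\frac{M^M}{M!}\prod_i\widetilde V(z_i)\le e^M\prod_i\widetilde V(z_i).
\label{eq:perm}
\end{equation}

Draw $A_1,\dots,A_J$ independently and uniformly from the list $\ba$. Fix $z$ with $\widetilde V(z)>0$, and put $\xi_j=V(z\mid A_j)/J$, $\xi=\sum_j\xi_j$, and $v=\Gamma Q(z)/J$. Then $0\le\xi_j\le v$ and $\bE\xi=\widetilde V(z)$. Since $\xi_j$ is independent of $\xi-\xi_j$,
\[
\bE[\xi_j]\,\bE\frac1{\xi+v}\le\bE[\xi_j]\,\bE\frac1{\xi-\xi_j+v}=\bE\frac{\xi_j}{\xi-\xi_j+v}\le\bE\frac{\xi_j}{\xi},
\]
where $0/0=0$. Summing over $j$ gives $\widetilde V(z)\,\bE[1/(\xi+v)]\le1$. By Jensen's inequality, $\bE\log(\xi+v)\ge\log\widetilde V(z)$.

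Add this inequality over $z=z_1,\dots,z_M$. Some outcome of $(A_1,\dots,A_J)$ does at least as well as the expectation, so
\[
\prod_i\widetilde V(z_i)\le\sum_{\ba'\in\cA^J}\ \prod_i\Bigl(\frac1J\sum_jV(z_i\mid a'_j)+\frac\Gamma JQ(z_i)\Bigr).
\]
This also holds if some $\widetilde V(z_i)$ vanishes. The right side does not depend on $\ba$, and its sum over $z_1,\dots,z_M$ is $|\cA|^J(1+\Gamma/J)^M$. Combine this with~\eqref{eq:perm}.
\end{proof}

Both propositions use the following notation. Fix a layout and a cellwise $P$, and put $\tau=t^{3/4}$. Let $\bx_u$ be the restriction of $\bx$ to the ordinary window $u$. For nonempty $B\subseteq[k_u]$, let $V_B$ be the channel from $\bx_u$ to $Z_{u,B}$. It depends on $u$ only through its shape. Let $Q_{u,B}$ be the law of $Z_{u,B}$ under $P$.

Both $V_B$ and $Q_{u,B}$ are products over the $O(t)$ cells of $u$. The information density
\[
\imath_{u,B}=\log\frac{V_B(Z_{u,B}\mid\bx_u)}{Q_{u,B}(Z_{u,B})}
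\]
is therefore a sum of $O(t)$ independent terms. Let $W_{\min}$ be the least positive transition probability of $W$. The term of a cell with law $P'$ and content $a$ lies in the interval
\begin{equation}
\bigl[\,bk\log W_{\min},\ -\log P'(a)\,\bigr].
\label{eq:range}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For each ordinary window $u$, choose a partition attaining $\Psi_u$. Call $(u,B)$ an \emph{item} if $B$ is one of its parts. There are $O(n/t)$ items. The \emph{class} of an item consists of the shape of $u$, the restriction of $P$ to $u$, and $B$. Items of one class share $V_B$, $Q_{u,B}$, and $f_u(B)$. Since $h=O(\sqrt t)$, the number $H$ of classes is at most
\[
t^{O(1)}\,2^k(g/b+1)^{|\Sigma|^bh}=2^{o(t)}.
\]
The multisets of the tuples $Z_{u,B}$, one multiset for each class, determine $\cZ$.

Let $\bx$ have profile $P$. Within a slab, all cells are covered by the same pieces, and the empirical distribution of their contents is their law under $P$. Hence $\bE[\imath_{u,B}\mid\bx]=f_u(B)$. Each cell content has probability at least $b/g$, so~\eqref{eq:range} bounds the variance by $O(t\log^2t)$.

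Call an item \emph{atypical} if $\imath_{u,B}>f_u(B)+\tau$. By Chebyshev's inequality this has probability $O(t^{-1/2}\log^2t)$. Let $\mathcal G$ be the event that at most $nt^{-5/4}$ items are atypical. Markov's inequality gives $\Pr(\mathcal G\mid\bx)=1-o(1)$.

Replace the output of every atypical item by a new symbol $*$, and let $\cZ'$ be the resulting family of multisets, one for each class. The modified channel of an item satisfies the hypothesis of Lemma~\ref{lem:pool} with
\[
Q=\tfrac12Q_{u,B}+\tfrac12\delta_*,\qquad\Gamma=2^{f_u(B)+\tau+1},\qquad\log|\cA|\le\sigma w,
\]
where $\delta_*$ is the point mass at $*$. Take $J=\lceil n/(Ht^2)\rceil$. Then $\log J\ge t-o(t)$ and $HJ\sigma w=o(n)$. Different classes are independent given $\bx$, so
\begin{equation}
\log\sum_z\max_\bx\Pr(\cZ'=z\mid\bx)\le HJ\sigma w+\sum_{\text{items }(u,B)}\bigl((f_u(B)-t)^++o(t)\bigr)=\Psi(P)+o(n).
\label{eq:leak}
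\end{equation}

By averaging, it suffices to treat a deterministic decoder. On $\mathcal G$, the family $\cZ$ is determined by $\cZ'$ and the classes and outputs of the atypical items. These take $O(t)\cdot nt^{-5/4}=o(n)$ bits. So on $\mathcal G$ the decoder's list lies in a set of at most $\lambda2^{o(n)}$ messages that depends only on $\cZ'$. It follows that
\[
\sum_{a\in\cM}\Pr(a\text{ is listed and }\mathcal G\text{ holds}\mid a\text{ is sent})\le\lambda2^{o(n)}\sum_z\max_\bx\Pr(\cZ'=z\mid\bx).
\]
Now apply~\eqref{eq:leak} and add the probabilities of the complement of $\mathcal G$.
\end{proof}

The decoder in the next proof does not try to cluster the reads. For each window, it searches the pools for any tuple that fits a candidate codeword. The partitions in~\eqref{eq:Phi} appear as the ways in which such a tuple can be assembled from true windows.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
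Fix an ordinary window $u$ of shape $s$. For nonempty $B\subseteq[k_u]$, put
\[
\bar Q_B=\frac1n\sum_{v\text{ of shape }s}Q_{v,B},
\]
which has total mass at most one. For a string $x$ of the length of $u$, say that $(x,z_B)$ is \emph{good} if
\begin{equation}
V_B(z_B\mid x)\ge2^{f_u(B)-\tau}\,\bar Q_B(z_B).
\label{eq:good}
\end{equation}
For a family $z$ of pools, let $\cF_u(z)$ be the set of $x$ with the following property. One can pick an element $z_i$ of each pool $(s,i)$, $i\in[k_u]$, so that $(x,(z_i)_{i\in B})$ is good for every nonempty $B$. Let $p_u(z)$ be the probability of $\cF_u(z)$ under the marginal of $P$ on $u$.

We first show that the true input lies in this set. Under $P$, the density $\imath_{u,B}$ has mean $f_u(B)$. Its variance is $O(t)$ by~\eqref{eq:range}, since $\sum_aP'(a)\log^2P'(a)$ is bounded uniformly over laws $P'$ on $\Sigma^b$. By Markov's inequality, $\bar Q_B(Z_{u,B})>2^{\tau/2}Q_{u,B}(Z_{u,B})$ has probability at most $2^{-\tau/2}$. Pick the outputs of $u$ itself, and use Chebyshev's inequality and a union bound over $B$. This gives
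\begin{equation}
\Pr\bigl(\bX_u\notin\cF_u(\cZ)\bigr)=O(t^{-1/2}).
\label{eq:true}
\end{equation}

We next show that $\cF_u(\cZ)$ is usually small. Fix a string $x$, and suppose that $x\in\cF_u(\cZ)$. The chosen elements have the form $z_i=Z_{v_i,i}$ for windows $v_i$ of shape $s$. Let $\pi$ be the partition of $[k_u]$ according to equal values of $v_i$, and let $\pi^+$ consist of its parts with $f_u(B)>t$. Then there are distinct windows $(v_B)_{B\in\pi^+}$ such that every $(x,Z_{v_B,B})$ is good. Distinct windows are independent, so for fixed $\pi$ this has probability at most
\[
\prod_{B\in\pi^+}\ \sum_{v\text{ of shape }s}\ \sum_{z_B:\,(x,z_B)\text{ good}}Q_{v,B}(z_B)
\overset{\eqref{eq:good}}{\le}\prod_{B\in\pi^+}n\,2^{\tau-f_u(B)}\le2^{k\tau-\Psi_u}.
\]
There are at most $k^k$ partitions. Averaging over $x$ gives $\bE\,p_u(\cZ)\le k^k2^{k\tau-\Psi_u}$, and hence
\begin{equation}
\Pr\bigl(p_u(\cZ)>2^{(k+1)\tau-\Psi_u}\bigr)\le k^k2^{-\tau}.
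\label{eq:false}
\end{equation}

Say that $u$ \emph{passes} for $(\bx,z)$ if $\bx_u\in\cF_u(z)$ and $p_u(z)\le2^{(k+1)\tau-\Psi_u}$. Let $U=O(n/t)$ be the number of ordinary windows, and let $\cT(z)$ be the set of $\bx$ for which all but at most $Ut^{-1/4}$ of them pass. By~\eqref{eq:true}, \eqref{eq:false}, and Markov's inequality, $\Pr(\bX\notin\cT(\cZ))=O(t^{-1/4})$.

Finally, fix $z$ and take a union bound over the set of passing windows. The windows are independent under $P$, and $\Psi_u\le\sigma w$ for each of them. Thus
\[
\log P(\cT(z))\le U+(k+1)\tau U+Ut^{-1/4}\sigma w-\Psi(P)=-\Psi(P)+o(n).\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete. The remaining proofs use a standard consequence of the Efron--Stein inequality~\cite{BLM}: if changing one of $K$ independent variables changes a function by at most $a$, then its variance is at most $Ka^2$.

\begin{proof}[Proof of Theorem~\ref{thm:nsc}]
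By Lemma~\ref{lem:disjoint}, $\Phi(P,\bR_n)\le\sum_j\phi_j(D_j)$, with equality for independent strands, where
\[
\phi_j(d)=\min\{I_d(P_j)-t,\ d(I_1(P_j)-t)\}^+\in[0,\sigma\ell_n].
\]
In both sampling models this sum has variance $O(M\ell_n^2)=o(n^2)$. The law of $D_j$ converges to $(\mu_d)$ in total variation, and $t/\ell_n\to\alpha$. So, uniformly in $P_j$, the quantity $\bE\phi_j(D_j)/\ell_n$ differs by $o(1)$ from the expression maximized in $G_{\ell_n}$. Hence~\eqref{eq:criterion} holds with $\rho_n=G_{\ell_n}$.

Fix $\ell'$, and fill a strand of length $\ell$ with independent blocks whose law attains $G_{\ell'}$. Lemma~\ref{lem:blocks} gives
\[
\liminf_{\ell\to\infty}G_\ell\ge G_{\ell'}-\frac{\log(\Lambda\ell'+1)}{\ell'}\sum_dd\mu_d.
\]
Letting $\ell'\to\infty$ shows that $G_\ell$ converges.

For a DMC and a law $P$ on $\Sigma^\ell$, let $P'$ be the average of the $\ell$ marginals of $P$. Memorylessness and concavity give $I_d(P)\le\ell I_d(P')$ for all $d$, with equality for independent identically distributed symbols. Thus $G_\ell=G_1$, which is~\eqref{eq:nsc}.
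\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The uniform distribution attains the maximum in~\eqref{eq:nsc}. Concavity of $\kappa_d$ in $d$ gives $d\kappa-\kappa_d\ge(d-1)(2\kappa-\kappa_2)$. If $\alpha\le2\kappa-\kappa_2$, it follows that $0\le\kappa_d-\alpha\le d(\kappa-\alpha)$ for all $d\ge1$, so $C=C^\circ$. If $2\kappa-\kappa_2<\alpha<\kappa$, every term of~\eqref{eq:nsc} is at most the corresponding term of~\eqref{eq:old}, and the term with $d=2$ is strictly smaller. If $\alpha\ge\kappa$, every term vanishes.
\end{proof}

\section{Capacity of the noisy shotgun sequencing channel}
\label{sec:shotgun}
Here the reads overlap, and the optimal partition depends on their arrangement. We show that its value concentrates and can be computed locally.

\begin{proof}[Proof of Theorem~\ref{thm:shotgun}]
Deleting a read cannot increase $\Phi$. Adding one increases $\Phi$ by at most $\sigma\ell_n$, since it can form a singleton. By the Efron--Stein inequality, $\Phi(P,\bR_n)$ has variance $O(n\ell_n)$, uniformly in $P$. This proves~\eqref{eq:criterion} for the stated $\rho_n$.

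For a symmetric DMC, the uniform distribution is optimal. It gives $I(\bX;\bY_B)=\sum_{i\in[n]}\kappa_{d_i}$, where $d_i$ is the number of reads in $B$ that cover $i$. Divide $[n]$ into segments of length $\lceil T\ell_n\rceil$, the last possibly shorter. Let $\Phi_v$ be the value of~\eqref{eq:Phi} for the intersections of the reads with the $v$th segment. Let $\nu'$ be the number of times that a read crosses a segment boundary. Splitting parts by segment, and merging parts across crossings, gives by~\eqref{eq:plus}
\[
\sum_v\Phi_v\le\Phi\le\sum_v\Phi_v+\nu't.
\]
Each boundary is crossed by at most $c+o(1)$ reads on average, so $\bE[\nu't]/n\le c\alpha/T+o(1)$.

All but $O(1)$ segments have the same distribution of reads. For such a segment, divide the relative starting points of the reads that meet it by $\ell_n$. They converge in distribution to a Poisson process of intensity $c$ on $[-1,T]$. The minimum in the definition of $F$ is bounded, and it is continuous in the points and in $\alpha$. Hence $\bE\Phi_v/\ell_n\to F(T)$, and
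\[
\frac{F(T)}T\le\liminf_n\rho_n\le\limsup_n\rho_n\le\frac{F(T)+c\alpha}T.
\]
Letting $T\to\infty$ proves convergence and~\eqref{eq:shotgun}.

If $\kappa\le\alpha$, singletons give $F=0$. If $\kappa>\alpha$, then $F(2)>0$, since with positive probability some interval $[s,s+1]$ lies inside $[0,2]$.
\end{proof}

\begin{remark}
For noiseless binary reads and $\alpha<1$, view the reads as real intervals and shorten each by $t$ at its right end. The cost of a part is at least the length of the union of its shortened reads, with equality when that union is connected. So $\Phi$ is the total length covered by the shortened reads, and $C=1-e^{-c(1-\alpha)}$. This is the formula of~\cite{shotgun}.
\end{remark}

\section{Discussion}
\label{sec:discussion}
Some bound on the coverage is necessary in Theorem~\ref{thm:main}. Take the NSC with a BSC and $0<\kappa<\alpha<1$, so that $\Phi=0$ for large $n$. If every strand is read equally often, and often enough as a function of $n$, then the empirical distribution of the reads reveals the multiset of strands, because the transition matrix of the BSC is invertible. The rate $1-\alpha$ then becomes achievable. It would be interesting to know how fast the coverage must grow for this change to occur.

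Not all of our formulas are in closed form. For asymmetric noise with overlapping reads, or with repeated fragments of random length, an optimization over input distributions on $\Sigma^n$ remains. The shotgun capacity for a symmetric DMC is a limit, although~\eqref{eq:shotgun} determines it to any accuracy. For insertions and deletions, Theorem~\ref{thm:tpc}(a) is expressed through $\kappa$, whose value is itself unknown in general. The achievability proof uses random codes and exhaustive search, so efficient codes in the range $2\kappa-\kappa_2<\alpha<\kappa$ are a natural goal. Finally, we assume independent noise in different reads, which excludes the shared synthesis errors of~\cite{Goyal}.

\appendices
\section{Omitted proofs}
We first count the descriptions needed to pass between the reads and the pools.

\begin{proof}[Proof of Lemma~\ref{lem:describe}]
There are at most $cn$ short reads, and they have at most $(|\Omega|+1)^{\Lambda\theta t}\le\sqrt n$ possible outputs. The multiset of their outputs therefore has at most $(cn+1)^{\sqrt n}=2^{o(n)}$ values.

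(A) Specify the layout and this multiset, using $o(n)$ bits. Remove the multiset from $\cY$ and sort the remaining strings. For each of them, record the output lengths of its two margins. For each of its pieces, record the number of cells, the pool (or the fact that the window is crowded), and whether the piece is the last one. This takes $O(\log t)$ bits per piece, or $o(n)$ in total. Finally, record the output length of each of the at most $cn/b$ cells in these reads, which takes at most $\eta n$ bits by~\eqref{eq:constants}. The records and $\cY$ determine $\cZ$. Trying all descriptions of at most this length gives the list.

(B) Sort each pool, concatenate the pools in a fixed order, and append $Z^{\rm cr}$. The result lists the marked outputs of all pieces and has $O(n/t)\le n$ entries. Match entries with pieces, breaking ties arbitrarily. Let $S$ contain the multiset of short outputs and the following data for each entry. Record whether it is the first piece of its read and whether it is the last, together with the outputs of any adjacent margins. This takes $O(g)=o(t)$ bits per entry. For each of the $\nu$ entries that are not last, record the place of the next piece in the list, using $\lceil t\rceil$ bits. By~\eqref{eq:small}, the total is at most $\eta n+o(n)$ bits. Following the pointers reconstructs all long reads.
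\end{proof}

The next lemma is used for insertions and deletions in Theorems~\ref{thm:tpc} and~\ref{thm:nsc}.

\begin{lemma}
\label{lem:blocks}
Let $\bX$ consist of independent blocks with law $P$ on $\Sigma^\ell$, followed by an arbitrary remainder shorter than $\ell$. Suppose that disjoint intervals of lengths $L_1,\dots,L_s$ are each read $d$ times. The mutual information between $\bX$ and the indexed tuple of these reads is at least
\[
\sum_{j=1}^s\Bigl[\Bigl(\frac{L_j}\ell-2\Bigr)I_d(P)-d\Bigl(\frac{L_j}\ell+1\Bigr)\log(\Lambda\ell+1)\Bigr].
\]
\end{lemma}

\begin{proof}
For every read, reveal the output length of its initial partial block and of each whole block. This increases the mutual information by at most the sum of the subtracted terms. The $j$th interval contains at least $L_j/\ell-2$ whole blocks, and the revealed lengths isolate $d$ outputs of each. All these blocks are distinct and independent, so each contributes $I_d(P)$.
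\end{proof}

The last lemma is the law of large numbers used in~\eqref{eq:lln}.

\begin{lemma}
\label{lem:renewal}
In the noisy TPC, assume $\bE N^2=o(n\ell_n)$, and let $L_j$ be the actual fragment lengths. Let $\phi(L,d)$, which may depend on $n$, be nondecreasing in $L$ and satisfy $0\le\phi(L,d)\le\sigma L$. Then $\frac1n\sum_j\phi(L_j,D_j)-\bE\,\phi(N,D)/\ell_n\to0$ in probability.
\end{lemma}

\begin{proof}
Since $\ell_n^2\le\bE N^2$, we have $\ell_n=o(n)$. Fix $\epsilon\in(0,1)$ and put $k_\pm=\lceil(1\pm\epsilon)n/\ell_n\rceil$. The sums of $N_j$ and of $\phi(N_j,D_j)$ over $j\le k_\pm$ have variance $O(k_+\bE N^2)=o(n^2)$. With probability $1-o(1)$, the first $k_-$ lengths therefore sum to less than $n$, and the first $k_+$ sum to more than $n$. On this event,
\[
\sum_{j\le k_-}\phi(N_j,D_j)\le\sum_j\phi(L_j,D_j)\le\sum_{j\le k_+}\phi(N_j,D_j).
\]
After division by $n$, the outer sums differ from $(1\mp\epsilon)\,\bE\phi(N,D)/\ell_n$ by terms that tend to zero in probability. Since $\bE\phi(N,D)/\ell_n\le\sigma$ and $\epsilon$ is arbitrary, the claim follows.
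\end{proof}
\end{document}
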